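\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathsf P}
\newcommand{\NC}{\mathsf{NC}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\Cert}{Cert}
\DeclareMathOperator{\Cost}{Cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\title{Matrix Norm Minimization is P-Hard\\ to Approximate within Polynomial Factors}
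\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many fast algorithms in statistics choose weights so that a weighted sum of $d\times d$ matrices has small norm. Cherapanamjeri, Mohanty and Yau built their algorithm for list decodable mean estimation on a width-independent parallel solver for the Ky Fan norm version of this task, and raised the question of general norms. We study which unitarily invariant norms admit parallel solvers.

Our main theorem concerns weights of arbitrary sign. For \emph{every} such norm that is polynomially far from the Frobenius norm, it is $\PP$-hard to approximate the minimum within a factor $d^{\Omega(1)}$. This includes the spectral and nuclear norms, all Ky Fan norms, and all Schatten $p$-norms with $p\ne2$. Up to the value of the exponent, least squares is therefore the best parallel algorithm for these norms unless $\PP=\NC$. The same hardness follows for positive semidefinite programs with a matrix variable. The reduction has polynomial size because of a derandomized squaring operation that amplifies the gap at an additive cost in seed length.

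In contrast, for nonnegative weights on positive semidefinite matrices, we show that polylogarithmically many iterations suffice under every unitarily invariant norm.
\end{abstract}

\section{Introduction}

Minimizing a matrix norm over a linear family of matrices is one of the basic uses of semidefinite programming. It includes nuclear norm minimization under linear measurements and best approximation in spectral norm. It is also the inner loop of several robust estimators, which reweight the data until the empirical covariance is small \cite{CDG19,CMY20}.

Let $\cN$ be a unitarily invariant norm on $d\times d$ matrices, that is, a norm depending only on the singular values. The task has two standard forms:
\begin{align}
&\min_{x\in\R^n}\ \cN\Big(A_0+\sum_{i=1}^n x_iA_i\Big), &&A_i\text{ arbitrary},\tag{Reg}\label{reg}\\
&\min_{w\ge0,\ \|w\|_1=1}\ \cN\Big(\sum_{i=1}^n w_iA_i\Big), &&A_i\succeq0.\tag{Pack}\label{pack}
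\end{align}
Both are convex programs. For fast algorithms one wants a \emph{width-independent} solver. Such a solver achieves a multiplicative approximation in polylogarithmically many parallelizable iterations, even when the $A_i$ are polynomially larger than the optimum.

Width-independent solvers are known for \eqref{pack} under the spectral norm \cite{JY11,PTZ16,ALO16}. Cherapanamjeri, Mohanty and Yau \cite{CMY20} asked whether packing extends to general norms. They handled the Ky Fan $k$-norm, the sum of the $k$ largest singular values, with an iteration count polynomial in $k$. This gave their nearly linear time algorithm for list decodable mean estimation.

For \eqref{reg}, the Frobenius norm is easy: the problem is least squares, which lies in $\NC$ \cite{Csa76,BGH82}. Under any other norm, the least squares solution is optimal up to the \emph{distortion}
\[
\dist(\cN)=\max_{M\neq0}\frac{\cN(M)}{\|M\|_F}\Big/\min_{M\ne0}\frac{\cN(M)}{\|M\|_F}.
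\]
The distortion is $d^{|1/p-1/2|}$ for the Schatten $p$-norm. For the Ky Fan $k$-norm it is at least $\max\{\sqrt k,\sqrt{d/k}\}\ge d^{1/4}$. We ask whether a parallel algorithm can avoid such a polynomial loss.

\subsection{Results}

Our main theorem says that it cannot, unless $\PP=\NC$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $c>0$ with the following property. Let $(\cN_d)$ be unitarily invariant norms with $\dist(\cN_d)\ge d^\eps$ for all large $d$. Then approximating the value of \eqref{reg} within a factor $d^c$ is $\PP$-hard under $\NC$ many-one reductions, even when all entries are integers of magnitude $d^{O(1)}$.\footnote{The reduction uses the norm only through approximations to the numbers $\cN_d(I_r\oplus0)$. We assume these can be computed in $\NC$, as they can for Schatten and Ky Fan norms. Otherwise they are supplied as advice.}
\end{theorem}

In particular, $d^c$-approximate spectral norm minimization and nuclear norm minimization are $\PP$-complete. Since the reduction has polynomial size, even a solver with polynomial work and depth $d^{o(1)}$ would give every problem in $\PP$ an algorithm with polynomial work and depth $n^{o(1)}$. We do not determine the best exponent $c$.

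\paragraph{Positive Semidefinite Programs:}
With $A_i=B_iB_i^\top$, the matrix in \eqref{pack} is $\Psi(W)=\sum_{i,j}W_{ij}B_iB_j^\top$ for a diagonal $W$. Dropping the requirement that $W$ be diagonal gives a positive semidefinite program in the sense of Jain and Watrous \cite{JW09}, whose parallel algorithm depends polynomially on the width. We show that this class has no width-independent solver unless $\PP=\NC$.

\begin{corollary}\label{cor:cp}
There is $c>0$ such that it is $\PP$-hard to approximate $\min\{\|\Psi(W)\|_\infty: W\succeq0,\ \Tr W=1\}$ within $d^c$, where the $B_i$ are $d\times d$ integer matrices with entries of magnitude $d^{O(1)}$.
\end{corollary}

\paragraph{Vector Norms:}
If we omit the squaring operation, the reduction has quasipolynomial size but produces diagonal matrices. This singles out $p=2$ among the ordinary regression problems, even from exponents arbitrarily close to $2$.

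\begin{theorem}\label{thm:lp}
Fix $p\in[1,\infty]\setminus\{2\}$ and $\eps>0$. Unless $\mathsf{PSPACE}=\mathsf{EXP}$, no deterministic algorithm with polylogarithmic depth and quasipolynomial work approximates $\min_x\|Ax-y\|_{\ell_p}$ within $2^{(\log d)^{1-\eps}}$, where $d$ is the number of rows of $A$.
\end{theorem}

\paragraph{Packing under General Norms:}
For \eqref{pack} the choice of norm is no obstacle. Write $\|\cdot\|_{(k)}$ for the Ky Fan $k$-norm. Given $d\times d$ matrices $A_{li}\succeq0$ and numbers $\gamma_{lk}\ge0$, let
\[
\Cost(w)=\max_{l\in[L]}\ \sum_{k=1}^d\gamma_{lk}\Big\|\sum_{i=1}^nw_iA_{li}\Big\|_{(k)}.
\]
The generalized packing program of \cite{CMY20} is the case of two Ky Fan constraints.

\begin{theorem}\label{thm:pack}
For $\eps\in(0,1/2)$, $\Cost$ can be minimized over the simplex within a factor $1+O(\eps)$ in $O(\eps^{-3}\log(2dL)\log(n/\eps))$ parallel iterations. An iteration consists of eigendecompositions, scalar minimizations and inner products. For every unitarily invariant norm, the objective of \eqref{pack} is within a factor $1+O(\eps)$ of such a cost with $L=(d/\eps)^{O(1/\eps)}$.
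\end{theorem}

Thus the number of iterations does not depend on $k$. We count each eigendecomposition as an exact operation, and do not claim nearly linear work.

\subsection{Related Work}

\paragraph{Robust Statistics}
List decodable mean estimation was made faster after \cite{CMY20} by Diakonikolas, Kane, Kongsgaard, Li and Tian \cite{DKKLT21,DKKLT22}. Their second algorithm removes the polynomial dependence on the inlier fraction by avoiding Ky Fan programs altogether. Our subject is the optimization primitive itself.

\paragraph{SDP Solvers}
Width-independent solvers originate in work on positive linear programs \cite{LN93,You01}, and the update rule in Theorem~\ref{thm:pack} is that of \cite{You01,PTZ16}. Packing under Schatten norms was studied in \cite{JLT20}. The approximation of a symmetric norm by few ordered norms is due to Chakrabarty and Swamy \cite{CS19}. A solver for mixed packing and covering programs was announced in \cite{JLLPT20}, but its authors later reported an error in the analysis; see also \cite{JLMSST23}. Those programs have scalar variables, and Corollary~\ref{cor:cp} does not decide whether approximating them is $\PP$-complete.

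\paragraph{Hardness of Parallel Optimization}
Linear programming is $\PP$-hard \cite{DLR79}, and so is approximating its objective when the constraints must hold exactly \cite{Ser91}. These reductions do not apply here, because an approximate norm bound relaxes all inequalities at once. The closest earlier result is that of Kalai, Raz and Regev \cite{KRR16}. Using the no-signaling proofs of \cite{KRR14}, they show that linear programming over a fixed polyhedron is hard to approximate within $2^{(\log n)^{1-o(1)}}$ under quasipolynomial reductions. From these two papers we take the plan of following an encoded computation step by step with a very small loss per step. Their analysis concerns nonnegative local distributions, whereas our unknowns are signed and may be polynomially large.

\paragraph{Derandomization}
We reuse randomness along an expander, as in \cite{INW94} and in derandomized squaring \cite{RV05}. Its use for reducing the bias of a distribution is due to Rozenman and Wigderson; see \cite{TS17}. Repeating an inexpensive amplification step is the strategy of Dinur \cite{Din07}. What we add is a way to square, together with the distribution, a \emph{certificate} that the distribution is nearly shift invariant.

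\paragraph{Notation:} We write $\|M\|_p$ for the Schatten $p$-norm, $p'$ for the conjugate exponent, and $\oplus$ for a block diagonal sum. For an affine family $\cA$ of matrices, $\opt_p(\cA)$ is the minimum of $\|\cdot\|_p$ over $\cA$. Logarithms written $\log$ have base two.

\paragraph{Organization:} Section~\ref{sec:tech}, outlines the argument, and Section~\ref{sec:prelim} defines certificates. Section~\ref{sec:red} proves hardness for Schatten norms from an object that we construct in Section~\ref{sec:scheme}. Section~\ref{sec:other} derives the three hardness results above. Section~\ref{sec:pack} gives the packing solver.

\section{Techniques}\label{sec:tech}

\paragraph{An Inefficient Reduction:}
Consider a reversible computation with states $s_0,\dots,s_T\in\F_2^n$. For each time $t$ introduce an unknown function $z_t:\F_2^n\to\R$, intended to be the character $\chi_{s_t}(a)=(-1)^{\langle a,s_t\rangle}$. A gate on three bits translates into linear equations between $z_{t-1}$ and $z_t$. These equations preserve the correlation $\E_a\, z_t(a)\chi_{s_t}(a)$ for uniform $a$. So no solution can report the wrong output. However, there are $2^n$ unknowns per step.

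\paragraph{Proof Outline:}
We replace the uniform $a$ by a random vector $X$ with polynomial support. The argument survives if $X$ is invariant under flipping the three coordinates touched by the gate. No such $X$ is invariant in all coordinates, and this is where the norm enters. We arrange that, for \emph{every} function $z$,
\[
|\E z(X)-\E z(X+e_i)|\le\eta\cdot\big(\text{average Schatten norm of certain matrices of values of }z\big).
\]
When $z$ is a character, these matrices have rank one and norm one. We make them the blocks of the objective. A solution that reports the wrong output must lose all of its correlation within $T$ steps, so its blocks have average norm $\Omega(1/(\eta T))$.

\subsection{Our Approach}

\paragraph{Why Frobenius is Special:}
Singular matrices make up about a $1/q$ fraction of the square matrices over $\F_q$. The nontrivial Fourier coefficients of a random singular matrix have large $\ell_2$ norm, but they are spread very thinly. For each $r>2$, their $\ell_r$ norm is at most $1/q$ once the matrices have a large enough constant size. By H\"older's inequality, a function whose Fourier transform is small in $\ell_p$, with $p<2$, cannot tell a singular matrix from a uniform one.

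\paragraph{Stretching:}
This fact implies that a low-rank product $UGV$ is nearly shift invariant whenever $U$ and $V$ are. The product roughly squares the dimension and doubles the seed. Iterating gives seed length about $\log n\cdot\log(1/\eta)$, which is enough for Theorem~\ref{thm:lp}.

\paragraph{Squaring:}
For polynomial size we need seed length $O(\log(n/\eta))$. Adding two independent copies of $X$ squares $\eta$ but doubles the seed. So we let the two seeds differ by a random low-rank matrix. The usual analysis compares this pair with an independent pair. That comparison would itself double the logarithm of the size of the objective.

We avoid it by comparing the pair only with \emph{relabelings} of itself. A certificate is an identity between two signed lists, and so it is witnessed by a permutation. A sorting network factors the permutation into steps that each change one bit of the seed. Each step costs two uses of the fact about singular matrices.

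\section{Preliminaries}\label{sec:prelim}

\subsection{Linear Algebra}
We use the following facts from \cite{Bha97}. Schatten norms satisfy H\"older's inequality, are multiplicative under Kronecker products, and are nonincreasing in $p$. Deleting off-diagonal blocks does not increase a unitarily invariant norm, and neither does decreasing a singular value. If $f$ is smooth on $(0,\infty)$, $M\succ0$ has eigenvalues $\lambda_a$, and $\Delta$ is symmetric, then in the eigenbasis of $M$,
\begin{equation}\label{eq:hess}
\frac{d^2}{dt^2}\Tr f(M+t\Delta)\Big|_{t=0}=\sum_{a,a'}\frac{f'(\lambda_a)-f'(\lambda_{a'})}{\lambda_a-\lambda_{a'}}\Delta_{aa'}^2.
\end{equation}
The quotient is read as $f''(\lambda_a)$ when the eigenvalues coincide.

\subsection{Parallel Computation}
A \emph{program} on $n\ge3$ bits starts from $s_0=0\in\F_2^n$ and has $T\ge1$ steps. Step $t$ obtains $s_t$ from $s_{t-1}$ by applying a permutation $g_t$ of $\F_2^{I_t}$ to a set $I_t$ of three coordinates. The program \emph{accepts} if the first bit of $s_T$ is $0$.

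Evaluating a NAND circuit of size $S$ on a given input is $\PP$-complete \cite{Lad75}. Such a circuit becomes a program with $n,T=O(S)$ by adding the value of each input and gate into a fresh bit.

\begin{fact}[Bitonic sorting \cite{Bat68}]\label{fact:sort}
Every permutation of $\{0,1\}^J$ is a product of at most $J^2$ permutations, each of which leaves all but one of the $J$ bit positions unchanged. The factors can be computed in $\NC$ from the table of the permutation.
\end{fact}
Indeed, the bitonic network has $J(J+1)/2$ layers, and each layer compares addresses that differ in one fixed bit.

\subsection{Cells and Certificates}
Fix $\theta\in(0,1/2]$ and put
\[
\frac1{p_0}=\frac12+\theta,\qquad\frac1r=\frac12-\theta,\qquad b=\lceil1/\theta\rceil,\qquad\kappa=(b+1)^2.
\]
Implied constants in Sections~\ref{sec:red} and~\ref{sec:scheme} depend only on $\theta$.

Let $Q$ be a finite vector space over $\F_2$. Signed measures on $Q$ form a commutative algebra $\R[Q]$ under convolution, with $\delta_a\delta_{a'}=\delta_{a+a'}$. A function $z:Q\to\R$ extends linearly to $\R[Q]$. An \emph{atom} is an element of the form $0$ or $\pm\delta_a$. For $Q=\F_2^n$ let $\Delta_i=(\delta_0-\delta_{e_i})/2$, and note that $\Delta_i^2=\Delta_i$.

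\begin{definition}[Cell]
Let $\ell\ge1$ and $D=2^{\kappa\ell}$. A \emph{cell} $C$ of level $\ell$ consists of maps $\alpha,\beta:[D]\to Q$ and a list of $D^3$ triples $(\zeta_\tau,x_\tau,y_\tau)\in\{0,\pm1\}\times[D]\times[D]$ such that the matrix
\[
E_C=D\cdot\E_\tau\,\zeta_\tau e_{x_\tau}e_{y_\tau}^\top
\]
satisfies $\|E_C\|_r\le2^{-\ell}$. Its \emph{value} is $\val(C)=\E_\tau\,\zeta_\tau\delta_{\alpha(x_\tau)+\beta(y_\tau)}$. For $z:Q\to\R$, let $z[C]$ be the $D\times D$ matrix with entries $z(\alpha(x)+\beta(y))/D$.
\end{definition}

We have $z(\val(C))=\langle E_C,z[C]\rangle$. Hence
\begin{equation}\label{eq:holder}
|z(\val(C))|\le2^{-\ell}\,\|z[C]\|_p\qquad\text{for all }p\in[1,p_0].
\end{equation}
Two cells $C,C'$ of level $\ell$ have a \emph{product}. Its maps are $\alpha(x)+\alpha'(x')$ and $\beta(y)+\beta'(y')$, and its list consists of all pairs of triples, with the signs multiplied. Its matrix is $E_C\otimes E_{C'}$. So it is a cell of level $2\ell$ with value $\val(C)\val(C')$.

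\begin{definition}[Certificate]
We write $\nu\in\Cert_\ell(H,\Lambda)$ if $\nu=2^{-H}\sum_j\val(C_j)$ for a list of at most $\Lambda2^H$ cells of level $\ell$. The list is a \emph{certificate} for $\nu$.
\end{definition}

We use four rules freely.
\begin{enumerate}
\item $\Cert_\ell(H,\Lambda)$ is closed under negation and grows with $H$ and $\Lambda$. To increase $H$ by one, repeat each cell twice.
\item Adding two certificates with the same $H$ adds their parameters $\Lambda$.
\item The average of $2^h$ elements of $\Cert_\ell(H,\Lambda)$ lies in $\Cert_\ell(H+h,\Lambda)$.
\item Certificates push forward under affine maps $a\mapsto La+a_0$. Replace $(\alpha,\beta)$ by $(L\alpha+a_0,L\beta)$.
\end{enumerate}

\begin{definition}[Scheme]
An \emph{$(n,\ell,H,\Lambda)$-scheme}, with $\Lambda$ a positive integer, is a map $X:\{0,1\}^H\to\F_2^n$ together with certificates for $\mu\Delta_i\in\Cert_\ell(H,\Lambda)$ for all $i\in[n]$. Here $\mu$ is the law of $X$ on a uniform seed.
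\end{definition}

Discarding coordinates of a scheme leaves a scheme. Flipping one coordinate at a time gives
\begin{equation}\label{eq:shift}
\mu-\mu\delta_a\in\Cert_\ell(H,2h\Lambda)\qquad\text{if $a$ has Hamming weight at most $h$.}
\end{equation}

\section{Hardness for Schatten Norms}\label{sec:red}

We first prove a form of Theorem~\ref{thm:main} in which one pair of instances serves a whole range of exponents.

\begin{theorem}\label{thm:schatten}
There are a constant $C_\theta\ge1$ and an $\NC$ algorithm with the following guarantee. Given a circuit of size $S\ge3$ with its input, the algorithm outputs integers $K,R$ and affine families $\cA,\cA^*$. Their dimensions and integer coefficients are at most $S^{C_\theta}$ in magnitude, and for every $p\in[1,p_0]$:
\begin{enumerate}
\item $\opt_p(\cA)\cdot\opt_{p'}(\cA^*)=1$;
\item if the circuit accepts, then $\opt_p(\cA)\le2KR^{1/p}$;
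\item if the circuit rejects, then $\opt_p(\cA)\ge S\cdot2KR^{1/p}$.
\end{enumerate}
\end{theorem}

The theorem follows from two lemmas.

\begin{lemma}[Small Schemes Exist]\label{lem:scheme}
For $n\ge3$ and $\eta\in(0,1)$ there is an $(n,\ell,H,\Lambda)$-scheme with $\Lambda2^{-\ell}\le\eta$ and $H+\ell=O(\log(n/\eta))$. It can be constructed with work polynomial, and depth polylogarithmic, in $n/\eta$.
\end{lemma}

\begin{lemma}[Schemes Give Gaps]\label{lem:gap}
Suppose we are given a program with $n$ bits and $T$ steps, an $(n,\ell,H,\Lambda)$-scheme, and an integer $1\le g\le2^\ell/(72T\Lambda)$. Then we can construct $K,R,\cA,\cA^*$ satisfying items 1--3 above with $g$ in place of $S$. The work, dimensions and integer coefficients are polynomial in $nT2^{H+\ell}$, and the depth is polylogarithmic in it.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:schatten}]
Convert the circuit to a program. Apply Lemma~\ref{lem:scheme} with $\eta=1/(72TS)$ and Lemma~\ref{lem:gap} with $g=S$.
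\end{proof}

The rest of this section proves Lemma~\ref{lem:gap}.

\paragraph{Description of the Instance}
For a set $I$ of three coordinates and $w\in\F_2^I$, let
\[
P_{I,w}=\frac18\sum_{v\in\F_2^I}(-1)^{\langle v,w\rangle}\delta_v,\qquad\text{so that}\qquad\chi_s(\delta_aP_{I,w})=\chi_s(a)\,\mathbf 1[s|_I=w].
\]
Put $I_{T+1}=\{1,2,3\}$, and let $a^{(t)}$ be $a$ with the coordinates in $I_t$ set to zero. We impose the following equations on functions $z_0,\dots,z_T$, for every $a$ in the range of $X$:
\begin{align}
z_0(a)&=1,\label{eq:e0}\\
z_{t-1}(\delta_{a^{(t)}}P_{I_t,w})&=z_t(\delta_{a^{(t)}}P_{I_t,g_t(w)})&&\text{for all $t\in[T]$ and all $w$},\label{eq:e1}\\
z_T(\delta_{a^{(T+1)}}P_{I_{T+1},w})&=0&&\text{for all $w$ with $w_1=1$}.\label{eq:e2}
\end{align}
Averaging \eqref{eq:shift} over $a\in\F_2^{I_t}$ gives a certificate $\mathcal C_t$ for
\[
\mu-\mu P_{I_t,0}\in\Cert_\ell(H+3,6\Lambda),\qquad t\in[T+1].
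\]
Let $Z(z)$ be the block diagonal matrix with blocks $z_{t-1}[C]$ for $t\in[T+1]$ and $C\in\mathcal C_t$, and blocks $z_t[C]$ for $t\in[T]$ and $C\in\mathcal C_t$. There are at most $R=18T\Lambda2^{H+3}$ blocks. The unknowns are the values $z_t(a)$ that occur in an equation or a block. Let $N$ be their number. None of this requires running the program.

\subsection{Analysis I: Completeness and Soundness}

If the program accepts, then $z_t=\chi_{s_t}$ satisfies \eqref{eq:e0}--\eqref{eq:e2}. Every block is then the outer product of two unit vectors, so $\|Z(z)\|_p\le R^{1/p}$.

\begin{claim}\label{clm:sound}
If the program rejects and $z$ satisfies each equation up to an error $\xi$, then for $p\in[1,p_0]$,
\[
1\le(T+2)\xi+\frac{\|Z(z)\|_p}{4gR^{1/p}}.
\]
\end{claim}

\begin{proof}
Let $\tilde z_t$ be the pointwise product $z_t\chi_{s_t}$. For $j\in\{t-1,t\}$,
\[
\tilde z_j(\mu P_{I_t,0})=\E_{a\sim\mu}\ \chi_{s_j}(a^{(t)})\ z_j\big(\delta_{a^{(t)}}P_{I_t,\,s_j|_{I_t}}\big).
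\]
The states $s_{t-1}$ and $s_t$ agree outside $I_t$, and $g_t$ maps one to the other on $I_t$. Also $s_0=0$, and the first bit of $s_T$ is $1$. The three kinds of equations therefore give
\[
|\tilde z_0(\mu)-1|\le\xi,\qquad|\tilde z_{t-1}(\mu P_{I_t,0})-\tilde z_t(\mu P_{I_t,0})|\le\xi,\qquad|\tilde z_T(\mu P_{I_{T+1},0})|\le\xi.
\]
The matrix $\tilde z_j[C]$ is obtained from $z_j[C]$ by changing the signs of rows and columns, so the two have the same norm. By \eqref{eq:holder},
\[
|\tilde z_j(\mu)-\tilde z_j(\mu P_{I_t,0})|\le2^{-H-3-\ell}\sum_{C\in\mathcal C_t}\|z_j[C]\|_p.
\]
Add these inequalities along the chain $\tilde z_0(\mu)$, $\tilde z_0(\mu P_{I_1,0})$, $\tilde z_1(\mu P_{I_1,0})$, $\tilde z_1(\mu),\dots,\tilde z_T(\mu P_{I_{T+1},0})$. Each block is used once, and the norms of the blocks sum to at most $R^{1-1/p}\|Z(z)\|_p$. Finally, $2^{-H-3-\ell}R=18T\Lambda2^{-\ell}\le1/(4g)$.
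\end{proof}

\subsection{Analysis II: Removing Constraints and Dualizing}

Let $y=(y_0,z)\in\R^{N+1}$, and replace the right side of \eqref{eq:e0} by $y_0$. Let $\mathrm{res}(y)$ be the vector of residuals of all equations. Put $K=2^{\kappa\ell}(N+1)$ and
\[
\mathcal B(y)=KZ(z)\ \oplus\ 8gKR(T+2)\diag(\mathrm{res}(y)),\qquad M(y)=\mathcal B(y)\oplus\diag(y).
\]
These are linear maps with integer coefficients. Let $\cA=\{M(y):y_0=1\}$.

If the program accepts, the characters give $\opt_p(\cA)\le KR^{1/p}+N+1\le2KR^{1/p}$. Suppose it rejects. By Claim~\ref{clm:sound}, either some residual is at least $1/(2T+4)$ in magnitude, or $\|Z(z)\|_p\ge2gR^{1/p}$. In both cases $\|M(y)\|_p\ge2gKR^{1/p}$. This proves items 2 and 3.

By the Hahn--Banach theorem,
\[
\frac1{\opt_p(\cA)}=\max\{y_0:\|M(y)\|_p\le1\}=\min\{\|Y\|_{p'}:\langle Y,M(y)\rangle=y_0\text{ for all }y\}.
\]
Deleting off-diagonal blocks, we may take $Y=Y_1\oplus\diag(v)$. The constraint then says $v=e_0-\mathcal B^*(Y_1)$, where $\mathcal B^*$ is the adjoint. So item 1 holds for
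\begin{equation}\label{eq:dual}
\cA^*=\{Y_1\oplus\diag(e_0-\mathcal B^*(Y_1)):Y_1\text{ arbitrary}\}.
\end{equation}
The construction consists of enumerating cells and sorting points to identify equal unknowns, so it meets the stated bounds on work and depth. This proves Lemma~\ref{lem:gap}.\qed

\section{Schemes of Polynomial Size}\label{sec:scheme}

In this section we prove Lemma~\ref{lem:scheme} by alternating two operations.

\begin{lemma}[Stretching]\label{lem:stretch}
An $(n,\ell,H,\Lambda)$-scheme with $n\ge b\ell$ yields an $(n',\ell,2H+\kappa\ell,6b\ell\Lambda)$-scheme, where $n'=\ell\lfloor n/(b\ell)\rfloor^2\ge n^2/(4b^2\ell)$.
\end{lemma}

\begin{lemma}[Squaring]\label{lem:square}
An $(n,\ell,H,\Lambda)$-scheme with $\Lambda\le2^\ell$ yields an $(n,2\ell,H',\Lambda')$-scheme with
\[
\sqrt{H'}\le\sqrt H+O(\sqrt\ell),\qquad\Lambda'=O\big((H+\ell)^2\Lambda^2\big).
\]
\end{lemma}

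\subsection{Singular Matrices Look Uniform}

Let $\F$ be the field with $q=2^\ell$ elements, identified with $\F_2^\ell$. Let $B=\F^{(b+1)\times(b+1)}$, so that $|B|=2^{\kappa\ell}=D$. Take independent uniform $G\in\F^{b\times b}$, $u\in\F^{1\times b}$, $v\in\F^{b\times1}$ and $\Omega\in B$, and put
\[
\Gamma=\begin{pmatrix}I\\u\end{pmatrix}G\begin{pmatrix}I&v\end{pmatrix}\in B.
\]

\begin{lemma}\label{lem:core}
Let $f,f':B\to\R[Q]$ take atoms as values, and let $x\in B$ be uniform. Then
\[
\E f(x)f'(x+\Gamma)-\E f(x)f'(x+\Omega)\in\Cert_\ell(0,2).
\]
In particular, $\law(L\Gamma)-\law(L\Omega)\in\Cert_\ell(0,2)$ for every $\F_2$-linear map $L:B\to Q$.
\end{lemma}

\begin{proof}
Fix a nontrivial character $\chi:\F\to\{\pm1\}$, and let $\lambda(w)=\E\chi(\langle w,\Gamma\rangle)$ for $w\in B\setminus\{0\}$. Split $w$ into blocks, with $w_{11}$ of size $b\times b$ and $w_{22}$ a scalar. Averaging over $G$ gives
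\[
\lambda(w)=\Pr_{u,v}\big[(w_{11}+w_{12}v^\top)+u^\top(w_{21}+w_{22}v^\top)=0\big].
\]
Suppose $(w_{21},w_{22})\ne0$. The row $w_{21}+w_{22}v^\top$ then vanishes for at most one $v$, and for any other $v$ at most one $u$ is a solution. If instead $(w_{21},w_{22})=0$, then at most one $v$ is a solution. Hence $\|\lambda\|_\infty\le2q^{-b}$.

Two independent copies of $\Gamma$ agree only if $G=G'$, $(u-u')G=0$ and $G(v-v')=0$. By Parseval's identity,
\[
\|\lambda\|_2^2\le|B|\Pr[\Gamma=\Gamma']\le q^{(b+1)^2}q^{-b^2}q^{-2b}\,\E|\ker G|^2=q\,\E|\ker G|^2.
\]
Pairs of vectors spanning dimension $0$, $1$ and $2$ contribute at most $1$, $q+1$ and $1$ to $\E|\ker G|^2$. So $\|\lambda\|_2\le2q$. Since $1-2/r=2\theta$ and $b\theta\ge1$,
\[
\|\lambda\|_r\le\|\lambda\|_2^{2/r}\|\lambda\|_\infty^{1-2/r}\le2q^{1-2b\theta}\le2/q.
\]

Write $f(x)=\zeta(x)\delta_{\alpha(x)}$ and $f'(y)=\zeta'(y)\delta_{\beta(y)}$ with $\zeta(x),\zeta'(y)\in\{0,\pm1\}$. Generate a triple by drawing $x$ and tossing a coin. On heads put $y=x+\Gamma$, with sign $\zeta(x)\zeta'(y)$. On tails put $y=x+\Omega$, with sign $-\zeta(x)\zeta'(y)$. This uses at most $3\kappa\ell$ random bits, so it defines a list of $D^3$ triples.

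The matrix of this list is $\frac12\diag(\zeta)\,\Pi\diag(\zeta')$, where $\Pi_{xy}=\Pr[\Gamma=x+y]-1/D$. The symmetric matrix $\Pi$ has eigenvalues $0$ and $\lambda(w)$ for $w\neq0$. So the matrix of the list has Schatten $r$-norm at most $1/q$. We have built a cell whose value is half the stated difference.

For the last assertion take $f(x)=f'(x)=\delta_{Lx}$.
\end{proof}

We will apply the lemma through the following maps. For $U\in\F^{m\times b}$, $V\in\F^{b\times m}$ and $i,j\in[m]$, define $L:B\to\F^{m\times m}$ by
\begin{equation}\label{eq:L}
Lx=\begin{pmatrix}U&e_i\end{pmatrix}x\begin{pmatrix}V\\e_j^\top\end{pmatrix},\qquad\text{so that}\qquad L\Gamma=(U+e_iu)\,G\,(V+ve_j^\top).
\end{equation}
The corner entry of $\Omega$ multiplies $e_ie_j^\top$. So the law of $L\Omega$ is invariant under adding any field element to entry $(i,j)$.

\subsection{Stretching}

\begin{proof}[Proof of Lemma~\ref{lem:stretch}]
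Let $m=\lfloor n/(b\ell)\rfloor$. Read $U\in\F^{m\times b}$ and $V\in\F^{b\times m}$ from two independent copies of $X$. The new random vector is $UGV\in\F^{m\times m}=\F_2^{n'}$, with seed length $2H+b^2\ell$. Call its law $\mu'$. Fix a binary coordinate $\iota$, lying in entry $(i,j)$, and consider the sequence
\[
UGV,\qquad(U+e_iu)GV,\qquad(U+e_iu)G(V+ve_j^\top)=L\Gamma,\qquad L\Omega.
\]
For fixed $(u,G,V)$, the difference of the first two laws is a linear image of \eqref{eq:shift} with $h=b\ell$. For fixed $(u,v,G,U)$, the same holds for the second and third. For fixed $(U,V)$, Lemma~\ref{lem:core} applies to the last two. Averaging over what was fixed and adding, we get
\[
\mu'-\law(L\Omega)\in\Cert_\ell\big(2H+(b^2+2b)\ell,\ 4b\ell\Lambda+2\big).
\]
Since $\law(L\Omega)\Delta_\iota=0$, we have $\mu'\Delta_\iota=(\mu'-\law(L\Omega))\Delta_\iota$. Multiplication by $\Delta_\iota$ averages a certificate with a negated translate of itself, which costs one more bit. Finally, $(b^2+2b)\ell+1\le\kappa\ell$ and $4b\ell\Lambda+2\le6b\ell\Lambda$.
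\end{proof}

\subsection{Squaring}

\begin{proof}[Proof of Lemma~\ref{lem:square}]
Round $\Lambda$ up to a power of two, so that still $\Lambda\le2^\ell$. In this proof $\F$ has $2^{2\ell}$ elements, and Lemma~\ref{lem:core} is used at level $2\ell$. Put
\[
m=\Big\lceil\sqrt{(H+\ell)/(2\ell)}\Big\rceil,\qquad\Sigma=\F^{m\times m},\qquad\Theta=\{0,1\}^{3\kappa\ell+1}.
\]
An element of $\Sigma$ has $2\ell m^2\ge H+\log\Lambda$ bits. An element of $\Sigma\times\Theta$ has $J=O(H+\ell)$ bits.

For $f,f':\Sigma\times\Theta\to\R[\F_2^n]$ define
\[
f\star f'=\E\,f(\sigma,\tau)\,f'(\sigma+UGV,\tau'),
\]
where $\sigma,\tau,\tau'$ and $U\in\F^{m\times b}$, $G\in\F^{b\times b}$, $V\in\F^{b\times m}$ are independent and \emph{uniform}. This product is bilinear and commutative. It depends on $f$ only through $\bar f(\sigma)=\E_\tau f(\sigma,\tau)$. The number of random bits in the expectation is
\[
H'=2\ell(m+b)^2+6\kappa\ell+2,
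\]
and indeed $\sqrt{H'}\le\sqrt H+O(\sqrt\ell)$.

\begin{claim}\label{clm:perm}
If $f,f'$ take atoms as values and $\pi$ is any permutation of $\Sigma\times\Theta$, then
\[
f\star f'-(f\circ\pi)\star f'\in\Cert_{2\ell}(H',4J^2).
\]
\end{claim}

\begin{proof}
By Fact~\ref{fact:sort} and telescoping, it suffices to obtain $\Cert_{2\ell}(H',4)$ when $\pi$ changes a single bit position. If that position belongs to $\Theta$, then $\bar f$ is unchanged and the difference is zero.

Otherwise the position lies in some entry $(i,j)$ of $\sigma$. Let $L$ be as in \eqref{eq:L}, and define $\star_{ij}$ like $\star$, with $L\Omega$ in place of $UGV$. Because $U$ and $V$ are uniform, $UGV$ has the same law as $L\Gamma$. Because $\sigma$ is uniform, we may replace it by $\sigma+Lx$ for a uniform $x\in B$. Now fix $(\sigma,\tau,\tau',U,V)$, and apply Lemma~\ref{lem:core} to the functions $x\mapsto f(\sigma+Lx,\tau)$ and $y\mapsto f'(\sigma+Ly,\tau')$. Averaging gives
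\[
f\star f'-f\star_{ij}f'\in\Cert_{2\ell}(H',2).
\]
The same holds with $f\circ\pi$ in place of $f$.

Let $e\in\Sigma$ be the basis vector of the bit in question. The law of $(\sigma,\sigma+L\Omega)$ is invariant under adding $e$ to its first component alone. So $f\star_{ij}f'$ depends on $f$ only through the sums $f(\sigma,\tau)+f(\sigma+e,\tau)$. These sums are preserved by $\pi$. Thus $f\star_{ij}f'=(f\circ\pi)\star_{ij}f'$, and subtracting the two certificates proves the claim.
\end{proof}

Let $X(\sigma)$ denote $X$ applied to the first $H$ bits of $\sigma$. The new random vector is
\[
X(\sigma)+X(\sigma+UGV).
\]
Call its law $\mu'$, and fix $i\in[n]$. We describe $\Lambda^{-1}\mu\Delta_i$ in two ways, by functions $g$ and $h$ that take atoms as values and ignore the last bit of $\tau$.
\begin{itemize}
\item Using $1+\log\Lambda$ bits of $\tau$, choose $g$ with $\bar g(\sigma)=\Lambda^{-1}\delta_{X(\sigma)}\Delta_i$.
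\item Pad the certificate for $\mu\Delta_i$ to exactly $\Lambda2^H$ cells, using cells whose signs are all zero. Let $H+\log\Lambda$ bits of $\sigma$ select a cell $C_\sigma$, and let $3\kappa\ell$ bits of $\tau$ select one of its triples. Let $h(\sigma,\tau)$ be the corresponding atom, so that $\bar h(\sigma)=\val(C_\sigma)$.
\end{itemize}
Then $\E g=\E h=\Lambda^{-1}\mu\Delta_i$.

Let $f$ equal $g$ when the last bit of $\tau$ is $0$, and $-h$ when it is $1$. Since $\E f=0$, the function $f$ takes each value $\delta_a$ exactly as often as $-\delta_a$. Matching these occurrences gives a permutation $\pi$ with $f\circ\pi=-f$. By Claim~\ref{clm:perm}, for every $f'$ taking atoms as values,
\begin{equation}\label{eq:swap}
(g-h)\star f'=2f\star f'=f\star f'-(f\circ\pi)\star f'\in\Cert_{2\ell}(H',4J^2).
\end{equation}
Using $\Delta_i=\Delta_i^2$ and the commutativity of $\star$,
\[
\mu'\Delta_i=\Lambda^2\,g\star g=\Lambda^2\big[h\star h+(g-h)\star g+(g-h)\star h\big].
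\]
The term $h\star h=\E\val(C_\sigma)\val(C_{\sigma+UGV})$ is an average of values of product cells, so it lies in $\Cert_{2\ell}(H',1)$. Together with \eqref{eq:swap}, this gives $\mu'\Delta_i\in\Cert_{2\ell}(H',(1+8J^2)\Lambda^2)$.
\end{proof}

\subsection{Wrap-up and Proof of Lemma~\ref{lem:scheme}}

Let $\ell_0$ be a large constant, fixed below. Until then, implied constants do not depend on $\ell_0$. Start from the uniform distribution on $n_0=16b^2\ell_0$ bits. It is an $(n_0,\ell_0,n_0,1)$-scheme with empty certificates. Let $t_1=\lceil\frac12\log\log n\rceil$. In each of the first $t_1$ rounds, stretch twice and then square once. In later rounds, only square. Write $(n_t,\ell_t,H_t,\Lambda_t)$ for the parameters after $t$ rounds, so that $\ell_t=2^t\ell_0$.

\paragraph{Dimension.}
A stretch at least squares the ratio $n/(4b^2\ell)$, and a squaring halves it. So $\rho_t=n_t/(8b^2\ell_t)$ satisfies $\rho_0=2$ and $\rho_{t+1}\ge\rho_t^4$ for $t<t_1$. Every stretch is therefore allowed, and
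\[
n\le2^{4^{t_1}}\le n_{t_1}\le n_0^{4^{t_1}}.
\]

\paragraph{Seed length.}
For $t<t_1$ we have $\sqrt{H_{t+1}}\le2\sqrt{H_t}+O(2^{t/2}\sqrt{\ell_0})$. Dividing by $2^{t+1}$ and summing gives $\sqrt{H_t}=O(2^t\sqrt{\ell_0})$. For $t\ge t_1$ we have $\sqrt{H_{t+1}}\le\sqrt{H_t}+O(\sqrt{\ell_t})$, and the increments form a geometric series. So for all $t$,
\begin{equation}\label{eq:H}
H_t=O\big(4^{\min(t,t_1)}\ell_0+\ell_t\big).
\end{equation}

\paragraph{Number of cells.}
By \eqref{eq:H}, $\log\Lambda_{t+1}\le2\log\Lambda_t+O(t+\log\ell_0)$. Hence
\[
\frac{\log\Lambda_t}{\ell_t}\le\sum_{j\ge0}\frac{O(j+\log\ell_0)}{2^{j+1}\ell_0}=O\Big(\frac{\log\ell_0}{\ell_0}\Big).
\]
Fix $\ell_0$ so that this is at most $1/2$, and so that $(6b\ell)^2\le2^{\ell/2}$ for all $\ell\ge\ell_0$. By induction, each squaring is applied to a scheme with $\Lambda\le(6b\ell_t)^2\Lambda_t\le2^{\ell_t}$, as Lemma~\ref{lem:square} requires.

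\medskip
Stop at the first $t\ge t_1$ with $\ell_t\ge2\log(1/\eta)$, and keep the first $n$ coordinates. Then $\Lambda_t2^{-\ell_t}\le2^{-\ell_t/2}\le\eta$. Since $4^{t_1}\le4\log n$, we have $n_{t_1}=n^{O(1)}$ and $\ell_t=O(\log(n/\eta))$. By \eqref{eq:H}, also $H_t=O(\log(n/\eta))$.

There are $O(\log\log(n/\eta))$ rounds, and every table has size polynomial in $n/\eta$. A round uses table lookups, arithmetic in a field of polynomial size, and sorting. Sorting finds $\pi$ and factors it as in Fact~\ref{fact:sort}. All of these take polynomial work and polylogarithmic depth. This proves Lemma~\ref{lem:scheme}.\qed

\section{From Schatten Norms to Other Problems}\label{sec:other}

\subsection{General Unitarily Invariant Norms}

We show that a norm far from the Frobenius norm contains a polynomially large approximate copy of a Schatten norm with $p$ bounded away from $2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
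We may assume $\eps\le1/2$. Let $d=2^h$ be large. Define the \emph{profile} of $\cN=\cN_d$ by $\psi(x)=\log\cN(I_{2^x}\oplus0)$ for integers $0\le x\le h$. Its increments lie in $[0,1]$. Splitting the singular values into dyadic groups gives
\[
\max_x2^{\psi(x)}\sigma_{2^x}(M)\le\cN(M)\le(h+1)\max_x2^{\psi(x)}\sigma_{2^x}(M).
\]
So if the difference of two profiles has oscillation $\omega$, the ratio of the two norms varies by a factor of at most $2^\omega(h+1)^2$. The Schatten $p$-norm has profile $x/p$.

Since $\dist(\cN)\ge d^\eps$, the function $\psi(x)-x/2$ has oscillation at least $\eps h/2$. So there is an interval $J$ of length $|J|\ge\eps h$ on which the chord of $\psi$ has slope $s$ with $|s-1/2|\ge\eps/2$. Let $\theta=\eps/3$, $C=C_\theta$ and $\rho=1/(8C)$.

Suppose $\psi$ differs from its chord by more than $\rho|J|$ at some integer point of $J$. Split $J$ there. All slopes lie in $[0,1]$, so both parts have length at least $\rho|J|$. One part has slope above $s+\rho$ and the other has slope below $s-\rho$. Keep the first if $s>1/2$, and the second otherwise. This can be repeated at most $1/\rho$ times.

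We end with an interval $J=[x_0,x_0+|J|]$ of length at least $\gamma h$, where $\gamma=\eps\rho^{1/\rho}$. Its slope, which we call $1/p$, satisfies $|1/p-1/2|\ge\eps/2$, and $\psi$ stays within $\rho|J|$ of the chord.

Let $d'=2^{|J|}\ge d^\gamma$. On $d'\times d'$ matrices, the norm $M\mapsto\cN((M\otimes I_{2^{x_0}})\oplus0)$ is unitarily invariant with profile $\psi(x_0+x)$. Its ratio to $2^{\psi(x_0)}\|M\|_p$ therefore lies between $(d')^{-\rho}/(h+1)$ and $(d')^\rho(h+1)$.

Given a circuit of size $S_0$, choose $h=\lceil C\gamma^{-1}\log S_0\rceil$ and pad the circuit to size $S=\lfloor(d')^{1/C}\rfloor\ge S_0$. Apply Theorem~\ref{thm:schatten}. Take $\cA$ if $p<2$ and $\cA^*$ if $p>2$, pad it with zeros to dimension $d'$, and embed it as above. The optimal values in the accepting and rejecting cases are separated by explicit thresholds, whose ratio is at least
\[
\frac{S}{(d')^{2\rho}(h+1)^2}\ge(d')^{1/(2C)}\ge d^{\gamma/(2C)}
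\]
for large $S_0$. The theorem follows with $c=\gamma/(3C)$.
\end{proof}

\subsection{Packing with a Matrix Variable}

\begin{proof}[Proof of Corollary~\ref{cor:cp}]
Take $\theta=1/2$. Write the family \eqref{eq:dual} as $A_0+\sum_{i\ge1}x_iA_i$, where the $x_i$ are the entries of $Y_1$. Let $d$ be its dimension, and let $\nu=\opt_\infty(\cA^*)\le\|A_0\|_\infty=1$. Put $B_0=A_0$, $B_i=dA_i$ for $i\ge1$, and $B(y)=\sum_{i\ge0}y_iB_i$. Then
\[
\Psi(yy^\top)=B(y)B(y)^\top,\qquad\|B(y)\|_\infty\ge\nu|y_0|,\qquad\|B(y)\|_F^2\ge d^2\sum_{i\ge1}y_i^2.
\]
By Theorem~\ref{thm:schatten}, it suffices to show that the minimum in the corollary lies in $[\nu^2/2,\nu^2]$.

For the upper bound, take $y$ with $y_0=1$ and $\|B(y)\|_\infty=\nu$, and let $W=yy^\top/\|y\|_2^2$. For the lower bound, let $W$ be feasible. If $W_{00}\ge1/2$, then $W\succeq yy^\top$ for $y=We_0/\sqrt{W_{00}}$, so $\|\Psi(W)\|_\infty\ge\nu^2W_{00}\ge\nu^2/2$. Otherwise $\|\Psi(W)\|_\infty\ge\Tr\Psi(W)/d\ge d(1-W_{00})\ge\nu^2/2$.
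\end{proof}

\subsection{Vector Norms}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Take $\theta=|1/p-1/2|$ and an integer $a\ge2$ with $a/(a+1)>1-\eps$. Given a circuit of size $S$, form its program and let $\ell=\lceil(\log S)^a\rceil$. Start from the uniform distribution on $8b^2\ell$ bits, and stretch $t=\lceil\log\log n\rceil$ times. We obtain a scheme on at least $n$ bits with $H=O(\ell\log n)$ and $\Lambda=(6b\ell)^t=2^{o(\ell)}$. Lemma~\ref{lem:gap} gives an instance with dimension $d=2^{O((\log S)^{a+1})}$ and gap $2^{\Omega((\log S)^a)}$. For large $S$ the gap exceeds $2^{(\log d)^{1-\eps}}$.

Every cell used here is an affine image of a cell from the last assertion of Lemma~\ref{lem:core}. So every block has the form $z[C]_{xy}=z(L(x+y)+a_0)/D$. The normalized Hadamard matrix diagonalizes this block, and the eigenvalues are linear forms in $z$ with coefficients in $\frac1D\mathbb Z$. After this change of basis $\cA$ is diagonal, and $Y_1$ in \eqref{eq:dual} may be taken diagonal too. Both families are then vector regression problems.

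An algorithm as in the statement would thus evaluate circuits with polylogarithmic depth and quasipolynomial work, and hence in polylogarithmic space \cite{Bor77}. By padding, $\mathsf{EXP}=\mathsf{PSPACE}$.
\end{proof}

\section{Packing under General Norms}\label{sec:pack}

In this section we prove Theorem~\ref{thm:pack}. We may assume that $\Cost(e_i)>0$ for all $i$, and that each $l$ has some $\gamma_{lk}>0$. The optimum is then positive. After adding a sufficiently small multiple of $I$, we may also assume $A_{li}\succ0$.

\subsection{Smoothing the Ky Fan Norm}

Let $P=\lceil\eps^{-1}\ln(2dL)\rceil$, and define
\[
f_\tau(x)=(\tau^P+x^P)^{1/P}-\tau,\qquad N_k(M)=\min_{\tau\ge0}\ \big[k\tau+\Tr f_\tau(M)\big].
\]
The map $(M,\tau)\mapsto\Tr f_\tau(M)$ is the perspective of the convex function $\Tr f_1$. So $N_k$ is convex, monotone and homogeneous. Let $M\succ0$, and let $\tau$ attain the minimum. The smooth function $k\tau+\Tr f_\tau(\cdot)$ lies above $N_k$ and touches it at $M$. Hence $N_k$ is differentiable at $M$, with gradient $f'_\tau(M)$.

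\begin{lemma}\label{lem:smooth}
Let $M\succ0$ and $0\preceq\Delta\preceq\rho M$. Then
\begin{gather*}
\|M\|_{(k)}\le N_k(M)\le d^{1/P}(1+1/P)\|M\|_{(k)},\\
N_k(M+\Delta)\le N_k(M)+e^{2P\rho}\langle\nabla N_k(M),\Delta\rangle.
\end{gather*}
\end{lemma}

\begin{proof}
We have $\|M\|_{(k)}=\min_{\tau\ge0}[k\tau+\Tr(M-\tau I)_+]$, attained at the $k$th largest eigenvalue $\lambda_k$. The lower bound follows from $f_\tau(x)\ge(x-\tau)_+$. For the upper bound take $\tau=d^{1/P}\lambda_k$. Since $0\le f_\tau'\le1$,
\[
f_\tau(x)\le(x-\lambda_k)_++f_\tau(\lambda_k)\le(x-\lambda_k)_++\tau/(dP).
\]
So $N_k(M)\le(k+1/P)\tau+\Tr(M-\lambda_kI)_+$, which gives the claim.

For the last inequality, let $\tau$ be optimal for $M$ and write $f=f_\tau$. The ratio $f'(x)/x^{P-1}$ is nonincreasing. For $x>y>0$, Bernoulli's inequality then gives
\[
\frac{f'(x)-f'(y)}{x-y}\le\frac{Pf'(x)}x\le P\Big(\frac{f'(x)}y+\frac{f'(y)}x\Big).
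\]
Let $M_t=M+t\Delta$ and $\phi(t)=\Tr f(M_t)$ for $t\in[0,1]$. From $0\preceq\Delta\preceq\rho M_t$ we get $\Delta M_t^{-1}\Delta\preceq\rho\Delta$. By \eqref{eq:hess},
\[
\phi''(t)\le2P\langle f'(M_t),\Delta M_t^{-1}\Delta\rangle\le2P\rho\,\phi'(t).
\]
Hence $N_k(M+\Delta)-N_k(M)\le\phi(1)-\phi(0)\le e^{2P\rho}\phi'(0)$.
\end{proof}

\subsection{Analysis of the Solver}

Let $G_l(w)=\sum_k\gamma_{lk}N_k(\sum_iw_iA_{li})$ and $F=(\sum_lG_l^P)^{1/P}$. Then $F$ is convex, monotone and homogeneous, and $\Cost\le F\le(1+O(\eps))\Cost$. Let $\rho=\eps/P$, $w>0$ and $0\le u\le\rho w$. Passing from $w$ to $w+u$ increases each $G_l$ by a factor of at most $1+\rho$. So it increases each partial derivative $(G_l/F)^{P-1}$ of the outer norm by a factor of at most $e^{\eps}$. Together with Lemma~\ref{lem:smooth}, this gives
\begin{equation}\label{eq:step}
F(w+u)\le F(w)+e^{3\eps}\langle\nabla F(w),u\rangle.
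\end{equation}

Let $w^*$ minimize $F$ on the simplex, with value $F^*$. This value lies between $\min_iF(e_i)/n$ and $\min_iF(e_i)$. We run the following procedure in parallel for a geometric sequence of guesses $\lambda$, one of which lies in $[(1+\eps)F^*,(1+\eps)^2F^*]$, and keep the best output.
\begin{enumerate}
\item Start from $w_i=w_i^0=1/(nF(e_i))$.
\item Repeat $T=\lceil4\ln(n/\eps)/(\eps\rho)\rceil$ times: multiply by $1+\rho$ every $w_i$ with $\partial_iF(w)\le\lambda$.
\item Output $w/\|w\|_1$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:pack}]
Consider the correct guess. We have $F(w^0)\le1$, so \eqref{eq:step} gives $F(w)\le1+e^{3\eps}\lambda\|w\|_1$ throughout.

Convexity and homogeneity give $\langle\nabla F(w),w^*\rangle\le F^*$. By Markov's inequality, the coordinates updated in any iteration carry $w^*$-mass at least $\eps/2$. Monotonicity gives $w_i^*F(e_i)\le F^*$, that is, $w_i^*/w_i^0\le nF^*$. At the end, Jensen's inequality yields
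\[
\ln(n/\eps)\le\frac{T\eps\rho}4\le\sum_iw_i^*\ln\frac{w_i}{w_i^0}\le\ln\big(nF^*\|w\|_1\big).
\]
Thus $F(w/\|w\|_1)\le\eps F^*+e^{3\eps}\lambda=(1+O(\eps))F^*$.

It remains to approximate a general norm, for which we follow \cite{CS19}. Normalize $\cN(e_1e_1^\top)=1$. By duality, $\cN(M)$ is the maximum of $\sum_jy_j\sigma_j(M)$ over a set of vectors with $1\ge y_1\ge\dots\ge y_d\ge0$. Round each $y_j$ down to a power of $1+\eps$, or to $0$ if $y_j<\eps/d$. Rewrite the sum as $\sum_k(y_k-y_{k+1})\|M\|_{(k)}$, with $y_{d+1}=0$. Then round the index of each Ky Fan norm down to the nearest integer of the form $\lceil(1+\eps)^j\rceil$.

Since $\sigma_1(M)\le\cN(M)$ and $\|M\|_{(k)}/k$ is nonincreasing in $k$, the two roundings lose a factor $1+O(\eps)$. The result is specified by a monotone map between two ordered sets of size $O(\eps^{-1}\log(d/\eps))$. There are $(d/\eps)^{O(1/\eps)}$ such maps.
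\end{proof}

\begin{thebibliography}{JLMSST23}
\small
\bibitem[ALO16]{ALO16} Z. Allen-Zhu, Y. T. Lee, L. Orecchia. Using optimization to obtain a width-independent, parallel, simpler, and faster positive SDP solver. SODA 2016.
\bibitem[Bat68]{Bat68} K. E. Batcher. Sorting networks and their applications. AFIPS Spring Joint Computer Conference, 1968.
\bibitem[Bha97]{Bha97} R. Bhatia. \emph{Matrix Analysis}. Springer, 1997.
\bibitem[Bor77]{Bor77} A. Borodin. On relating time and space to size and depth. SIAM J. Comput., 1977.
\bibitem[BGH82]{BGH82} A. Borodin, J. von zur Gathen, J. Hopcroft. Fast parallel matrix and GCD computations. Information and Control, 1982.
\bibitem[CDG19]{CDG19} Y. Cheng, I. Diakonikolas, R. Ge. High-dimensional robust mean estimation in nearly-linear time. SODA 2019.
\bibitem[CMY20]{CMY20} Y. Cherapanamjeri, S. Mohanty, M. Yau. List decodable mean estimation in nearly linear time. FOCS 2020.
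\bibitem[CS19]{CS19} D. Chakrabarty, C. Swamy. Approximation algorithms for minimum norm and ordered optimization problems. STOC 2019.
\bibitem[Csa76]{Csa76} L. Csanky. Fast parallel matrix inversion algorithms. SIAM J. Comput., 1976.
\bibitem[Din07]{Din07} I. Dinur. The PCP theorem by gap amplification. J. ACM, 2007.
\bibitem[DKKLT21]{DKKLT21} I. Diakonikolas, D. Kane, D. Kongsgaard, J. Li, K. Tian. List-decodable mean estimation in nearly-PCA time. NeurIPS 2021.
\bibitem[DKKLT22]{DKKLT22} I. Diakonikolas, D. Kane, D. Kongsgaard, J. Li, K. Tian. Clustering mixture models in almost-linear time via list-decodable mean estimation. STOC 2022.
\bibitem[DLR79]{DLR79} D. Dobkin, R. Lipton, S. Reiss. Linear programming is log-space hard for P. Inform. Process. Lett., 1979.
\bibitem[INW94]{INW94} R. Impagliazzo, N. Nisan, A. Wigderson. Pseudorandomness for network algorithms. STOC 1994.
\bibitem[JLLPT20]{JLLPT20} A. Jambulapati, Y. T. Lee, J. Li, S. Padmanabhan, K. Tian. Positive semidefinite programming: mixed, parallel, and width-independent. STOC 2020. Error noted in arXiv:2002.04830.
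\bibitem[JLMSST23]{JLMSST23} A. Jambulapati, J. Li, C. Musco, K. Shiragur, A. Sidford, K. Tian. Structured semidefinite programming for recovering structured preconditioners. arXiv:2310.18265.
\bibitem[JLT20]{JLT20} A. Jambulapati, J. Li, K. Tian. Robust sub-Gaussian principal component analysis and width-independent Schatten packing. arXiv:2006.06980.
\bibitem[JW09]{JW09} R. Jain, J. Watrous. Parallel approximation of non-interactive zero-sum quantum games. CCC 2009.
\bibitem[JY11]{JY11} R. Jain, P. Yao. A parallel approximation algorithm for positive semidefinite programming. FOCS 2011.
\bibitem[KRR14]{KRR14} Y. T. Kalai, R. Raz, R. Rothblum. How to delegate computations: the power of no-signaling proofs. STOC 2014.
\bibitem[KRR16]{KRR16} Y. T. Kalai, R. Raz, O. Regev. On the space complexity of linear programming with preprocessing. ITCS 2016.
\bibitem[Lad75]{Lad75} R. Ladner. The circuit value problem is log space complete for P. SIGACT News, 1975.
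\bibitem[LN93]{LN93} M. Luby, N. Nisan. A parallel approximation algorithm for positive linear programming. STOC 1993.
\bibitem[PTZ16]{PTZ16} R. Peng, K. Tangwongsan, P. Zhang. Faster and simpler width-independent parallel algorithms for positive semidefinite programming. arXiv:1201.5135.
\bibitem[RV05]{RV05} E. Rozenman, S. Vadhan. Derandomized squaring of graphs. RANDOM 2005.
\bibitem[Ser91]{Ser91} M. Serna. Approximating linear programming is log-space complete for P. Inform. Process. Lett., 1991.
\bibitem[TS17]{TS17} A. Ta-Shma. Explicit, almost optimal, epsilon-balanced codes. STOC 2017.
\bibitem[You01]{You01} N. Young. Sequential and parallel algorithms for mixed packing and covering. FOCS 2001.
\end{thebibliography}

\end{document}
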